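\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,bm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\K}{\mathbb K}
\newcommand{\LL}{\mathbb L}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\fP}{\mathfrak P}
\newcommand{\balpha}{\bm{\alpha}}
\newcommand{\vv}{\mathbf v}

\begin{document}

\title[Solvable $\cS$-unit equations and hyperplanes]
{A short count of solvable $\cS$-unit equations and of
linear recurrence sequences with zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Ostafe, Pomerance and Shparlinski (2025) have shown that few linear
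equations can be solved in a given finitely generated multiplicative
group of algebraic numbers, and that few linear recurrence sequences
with a given separable characteristic polynomial ever vanish. We derive
both theorems from one short lemma, proved without a sieve: the
coefficient vectors of size at most $H$ of the solvable equations lie on
$H^{o(1)}$ hyperplanes. In the first theorem this also gives the best
possible exponent over every number field.
\end{abstract}

\maketitle

\section{Motivation and set-up}

Ostafe, Pomerance and Shparlinski~\cite{OPS} have recently studied how
often an \emph{$\cS$-unit equation} has a solution when its coefficients
run through a large box; see~\cite{EvGy} for the general theory of these
equations. The purpose of this note is to give a simpler proof of their
results.

Let $\K$ be a number field of degree $d$, let
$\omega_1,\ldots,\omega_d$ be a $\Z$-basis of its ring of integers
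$\Z_\K$, and let $\Gamma$ be a finitely generated subgroup of $\K^*$.
For an integer $H\ge0$, put
\[
\cA(H)=\{a_1\omega_1+\ldots+a_d\omega_d:~a_i\in\Z,\ |a_i|\le H\}.
\]
We call a vector $\balpha=(\alpha_1,\ldots,\alpha_k)\in\K^k$
\emph{solvable} if
\begin{equation}
\label{eq:unit}
\alpha_1\vartheta_1+\ldots+\alpha_k\vartheta_k=0
\qquad\text{for some }(\vartheta_1,\ldots,\vartheta_k)\in\Gamma^k,
\end{equation}
and, as in~\cite{OPS}, we write $Z_k(\Gamma,H)$ for the number of
solvable vectors in $\cA(H)^k$.

The companion problem concerns a polynomial
\begin{equation}
\label{eq:f}
f(X)=X^k-c_{k-1}X^{k-1}-\ldots-c_0\in\Z[X],\qquad c_0\ne0,
\end{equation}
and the integer sequences $u(1),u(2),\ldots$ that satisfy
\begin{equation}
\label{eq:rec}
u(j+k)=c_{k-1}u(j+k-1)+\ldots+c_0u(j),\qquad j\ge1.
\end{equation}
Here $Z_f(U)$ counts the nonzero integer vectors
$(u(1),\ldots,u(k))$ in $[-U,U]^k$ for which some term of the sequence
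vanishes.

The bounds of~\cite{OPS} on these two quantities come from reduction
modulo an integer $n$ for which the Carmichael function $\lambda(n)$,
the exponent of $(\Z/n\Z)^*$, is very small. Such moduli originate with
Erd\H os~\cite{Erd}, see also~\cite{EPS}. They have been applied to sums
of $\cS$-units by \'Ad\'am, Hajdu and Luca~\cite{AHL} and, in number
fields, by Pollack~\cite{Pol}. In~\cite{OPS}, the Chebotarev Density
Theorem supplies completely split primes $p$, Brun's sieve shows that
$p-1$ is smooth for enough of them, and their product is then adjusted
to a prescribed size. Each theorem follows from its own count of residue
classes.

We keep the idea of reducing modulo many small primes and make two
changes. The first removes the sieve, by means of the familiar fact that
the progression $1\bmod m$ is rich in primes when $\varphi(m)/m$ is
small, where $\varphi$ is the Euler function. For fixed $m$ and large
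$y$, the product $n$ of \emph{all} primes $p\le y$ in this progression
satisfies
\[
\log n\sim y/\varphi(m)\qquad\text{and}\qquad
\lambda(n)\mid m\lcm[1,\ldots,\lfloor y/m\rfloor].
\]
So $\log\lambda(n)/\log n$ is at most an absolute constant times
$\varphi(m)/m$. Over $\K$, it suffices to adjoin the $m$th roots of
unity and use the prime ideals of norm at most $y$, with no splitting
condition.

The second change removes the adjustment of the modulus and the counting
of residue classes. We use the primes only to force a determinant to
vanish, as in the determinant method of Heath-Brown~\cite{HB} and
Salberger~\cite{Sal}. The result on recurrences then follows by a linear
change of variables.

The only non-elementary tool that remains is the Prime Ideal Theorem for
a fixed field, without an error term. This is the simplest case of the
Chebotarev Density Theorem.

\section{Main results}

Throughout, $\K$, its basis, $\Gamma$, $k$ and $f$ are fixed. Constants
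and rates of convergence may depend on them, and on the parameter
$\varepsilon$ when it is present.

\begin{thm}
\label{thm:unit}
For any number field $\K$ of degree $d$, any finitely generated group
$\Gamma\subseteq\K^*$ and any $k\ge1$, we have
\[
(H/k)^{d(k-1)}\le Z_k(\Gamma,H)\le H^{d(k-1)+o(1)},
\qquad H\to\infty.
\]
\end{thm}

\begin{rem}
The bound of~\cite[Theorem~2.1]{OPS} is
$Z_k(\Gamma,H)\le H^{dk-1+o(1)}$. Our upper bound agrees with it for
$d=1$ and is stronger for $d\ge2$.
\end{rem}

We also recover~\cite[Theorem~2.3]{OPS}. We leave out $k=1$, where
trivially $Z_f(U)=0$.

\begin{thm}
\label{thm:rec}
For any separable polynomial $f$ of the form~\eqref{eq:f} with $k\ge2$,
we have
\[
U^{k-1}\le Z_f(U)\le U^{k-1+o(1)},\qquad U\to\infty.
\]
\end{thm}

\begin{rem}
The theorems of~\cite{OPS} are stated, like ours, with an unspecified
$o(1)$. The sieve argument given there also yields an explicit rate of
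decay for this term, which our argument does not.
\end{rem}

\section{Covering the solvable vectors by hyperplanes}

We use three classical facts. The first is Landau's Prime Ideal
Theorem~\cite{Lan}, see also~\cite[Section~8.4]{MV}: for a fixed number
field $\LL$,
\begin{equation}
\label{eq:PIT}
\sum_{\Nm\fP\le y}\log\Nm\fP\sim y,\qquad y\to\infty,
\end{equation}
where $\fP$ runs over the nonzero prime ideals of $\Z_\LL$ and
$\Nm\fP=\#(\Z_\LL/\fP)$. The second is Chebyshev's bound,
see~\cite[Section~2.2]{MV}: there is an absolute constant $c>0$ with
\begin{equation}
\label{eq:Cheb}
\lcm[1,\ldots,\lfloor t\rfloor]\le e^{ct},\qquad t\ge1.
\end{equation}
The third is that $\varphi(m)/m=\prod_{p\mid m}(1-1/p)$ takes
arbitrarily small values, because $\sum_p1/p$ diverges.

By a \emph{hyperplane} we mean a $\K$-linear subspace of $\K^k$ of
dimension $k-1$.

\begin{lem}
\label{lem:cover}
Let $\varepsilon>0$. For all sufficiently large $H$, the solvable
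vectors in $\cA(H)^k$ can be covered by at most $H^\varepsilon$
hyperplanes.
\end{lem}

\begin{proof}
Let $\gamma_1,\ldots,\gamma_r$ generate $\Gamma$, and fix a positive
integer $m$ with
\[
2cdk^2r\,\varphi(m)/m<\varepsilon.
\]
Let $\zeta$ be a primitive $m$th root of unity. The field
$\LL=\K(\zeta)$ does not depend on $H$ and has degree
$D\le d\varphi(m)$ over $\Q$. Put
\[
y=2kD\log H\qquad\text{and}\qquad
M=m\lcm[1,\ldots,\lfloor y/m\rfloor].
\]

Let $\cP$ consist of the prime ideals of $\Z_\LL$ of norm at most $y$,
apart from the $O(1)$ that occur in the factorisations of
$m,\gamma_1,\ldots,\gamma_r$. For $\fP\in\cP$, the polynomial $X^m-1$
has no repeated root modulo $\fP$, so $\zeta$ has order $m$ in
$(\Z_\LL/\fP)^*$. Hence $(\Nm\fP-1)/m$ is a positive integer. As it is
at most $y/m$, we see that $\Nm\fP-1$ divides $M$. The elements of
$\Gamma$ are units at $\fP$, and therefore
\begin{equation}
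\label{eq:Fermat}
\gamma^M\equiv1\pmod\fP,\qquad \gamma\in\Gamma,\ \fP\in\cP.
\end{equation}

Choose one solution of~\eqref{eq:unit} for each solvable
$\balpha\in\cA(H)^k$, and sort the vectors $\balpha$ into classes
according to the image of this solution in $(\Gamma/\Gamma^M)^k$, where
$\Gamma^M$ is the subgroup of $M$th powers. By~\eqref{eq:Cheb} and the
choice of $m$, for large $H$ the number of classes is at most
\[
M^{kr}\le\bigl(me^{cy/m}\bigr)^{kr}
\le m^{kr}H^{2cdk^2r\varphi(m)/m}\le H^\varepsilon.
\]

It remains to show that each class lies in a hyperplane, that is, that
any $k\times k$ matrix with rows from one class has determinant
$\Delta=0$. Let $\fP\in\cP$. By~\eqref{eq:Fermat}, the solutions chosen
for the $k$ rows all reduce to the same nonzero vector modulo $\fP$.
This vector is in the kernel of the reduced matrix, so $\Delta\in\fP$.
On the other hand, every conjugate of $\Delta$ is $O(H^k)$. If
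$\Delta\ne0$, we thus obtain
\[
\sum_{\fP\in\cP}\log\Nm\fP\le\log|\Nm_{\LL/\Q}\Delta|
\le kD\log H+O(1)=y/2+O(1),
\]
which contradicts~\eqref{eq:PIT} once $H$ is large.
\end{proof}

\section{Proof of Theorem~\ref{thm:unit}}

On a hyperplane, one of the coordinates is determined by the other
$k-1$. Since $\#\cA(H)=(2H+1)^d$, Lemma~\ref{lem:cover} gives
\[
Z_k(\Gamma,H)\le H^\varepsilon(2H+1)^{d(k-1)}
\]
for every $\varepsilon>0$ and all sufficiently large $H$. This is the
upper bound.

For the lower bound, take any
$\alpha_1,\ldots,\alpha_{k-1}\in\cA(\lfloor H/k\rfloor)$ and put
$\alpha_k=-(\alpha_1+\ldots+\alpha_{k-1})\in\cA(H)$.
Then~\eqref{eq:unit} holds with $\vartheta_1=\ldots=\vartheta_k=1$, and
there are at least $(H/k)^{d(k-1)}$ such vectors. \qed

\section{Proof of Theorem~\ref{thm:rec}}

The vectors with $u(1)=0$ already contribute
$(2\lfloor U\rfloor+1)^{k-1}-1\ge U^{k-1}$ to $Z_f(U)$, for $U\ge1$.

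For the upper bound, let $\K$ be the splitting field of $f$ and let
$\Gamma$ be generated by the roots $\gamma_1,\ldots,\gamma_k$ of $f$.
These are distinct and nonzero, so the $k\times k$ matrix $V$ whose
$j$th row is $(\gamma_1^j,\ldots,\gamma_k^j)$ is invertible. Fix a
positive integer $q$ for which $T=qV^{-1}$ has entries in $\Z_\K$.

Let $\vv\in[-U,U]^k$ be the column of initial values of an integer
sequence satisfying~\eqref{eq:rec}, and put $\balpha=T\vv$. Then
$\balpha\in\cA(H)^k$ with $H=\lceil CU\rceil$, where $C\ge1$ is a
constant. Moreover,
\[
qu(j)=\alpha_1\gamma_1^j+\ldots+\alpha_k\gamma_k^j,\qquad j\ge1,
\]
because both sides satisfy~\eqref{eq:rec} and they agree for $j\le k$.
Hence $\balpha$ is solvable whenever the sequence has a zero.

As $T$ is invertible, Lemma~\ref{lem:cover} places the vectors $\vv$
counted by $Z_f(U)$ on at most $H^\varepsilon$ hyperplanes. On each of
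them one coordinate is again determined by the others, so
\[
Z_f(U)\le\lceil CU\rceil^\varepsilon(2U+1)^{k-1}
\]
for every $\varepsilon>0$ and all sufficiently large $U$. \qed

\begin{rem}
The inhomogeneous variants in~\cite[Remark~2.4]{OPS} follow in the same
way. If $0$ in~\eqref{eq:unit} is replaced by $\rho\in\K$, then in the
proof of Lemma~\ref{lem:cover} we take the rows of the matrix to be
differences of vectors from one class. Modulo $\fP$, the common
reduction of the chosen solutions is still in the kernel, so each class
lies in a translate of a hyperplane. No constant depends on $\rho$.
Thus the upper bound of Theorem~\ref{thm:unit} holds uniformly in
$\rho$. With $\rho=qb$, the upper bound of Theorem~\ref{thm:rec} holds,
uniformly in $b\in\Z$, for the sequences that take the value $b$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AHL} Zs. \'Ad\'am, L. Hajdu and F. Luca,
`Representing integers as linear combinations of $S$-units',
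\emph{Acta Arith.} \textbf{138} (2009), 101--107.

\bibitem{Erd} P. Erd\H os,
`On the normal number of prime factors of $p-1$ and some related
problems concerning Euler's $\varphi$-function',
\emph{Quart. J. Math.} \textbf{6} (1935), 205--213.

\bibitem{EPS} P. Erd\H os, C. Pomerance and E. Schmutz,
`Carmichael's lambda function',
\emph{Acta Arith.} \textbf{58} (1991), 363--385.

\bibitem{EvGy} J.-H. Evertse and K. Gy\H ory,
\emph{Unit equations in Diophantine number theory},
Cambridge Univ. Press, 2015.

\bibitem{HB} D. R. Heath-Brown,
`The density of rational points on curves and surfaces',
\emph{Ann. of Math.} \textbf{155} (2002), 553--595.

\bibitem{Lan} E. Landau,
`Neuer Beweis des Primzahlsatzes und Beweis des Primidealsatzes',
\emph{Math. Ann.} \textbf{56} (1903), 645--670.

\bibitem{MV} H. L. Montgomery and R. C. Vaughan,
\emph{Multiplicative number theory I: Classical theory},
Cambridge Univ. Press, 2007.

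\bibitem{OPS} A. Ostafe, C. Pomerance and I. E. Shparlinski,
`Counting solvable $\cS$-unit equations and linear recurrence sequences
with zeros', 2025, arXiv:2503.03985. (Statements and numbering are
quoted from the arXiv version.)

\bibitem{Pol} P. Pollack,
`A simple proof of a theorem of Hajdu--Jarden--Narkiewicz',
\emph{Colloq. Math.} \textbf{147} (2017), 217--220.

\bibitem{Sal} P. Salberger,
`Counting rational points on projective varieties',
\emph{Proc. London Math. Soc.} \textbf{126} (2023), 1092--1133.

\end{thebibliography}

\end{document}
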